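\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}

\title{Close Divisors without Entropy:\\
A Short Proof of the Ford--Green--Koukoulopoulos Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
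\maketitle

\begin{abstract}
Let $\alpha_k$ be the critical exponent $a$ for almost all integers $n$
to have $k$ divisors in an interval of relative length $(\log n)^{-a}$.
Let $\beta_k$ be the critical exponent $c$ for a logarithmic random set
to have $k$ subsets of equal sum inside $(D^c,D]$. Ford, Green and
Koukoulopoulos showed that $\alpha_k\geq\beta_k/(1-\beta_k)$ and
predicted equality. This was recently proved by Mao and Song and by Hou
and Zhao, in both cases through a description of $\beta_k$ by entropy
inequalities. We give a short direct proof. It includes the stronger
statement of Mao and Song that, for $a>\beta_k/(1-\beta_k)$, the integers
with $k$ such divisors have natural density zero. The argument extracts
one finite sequence with many distinct vector sums from the prime
factors of a single integer, and copies it into the random set.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

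How tightly can $k$ divisors of a typical integer cluster? The question
goes back to Erd\H{o}s, and its classical theory is presented in the
book of Hall and Tenenbaum \cite{HT}. The answer is now known to be
governed by a problem on equal subset sums. Our purpose is to give a
simple proof of this fact.

\subsection{Close divisors and equal subset sums}

Fix an integer $k\geq2$. For real $a$, let $\cE_{a,k}$ be the set of
integers $n\geq2$ that have divisors
\[
d_1<\cdots<d_k\leq d_1\bigl(1+(\log n)^{-a}\bigr),
\]
and put $\alpha_k=\sup\{a:\cE_{a,k}\text{ has natural density }1\}$.
The value $\alpha_2=\log3-1$, predicted by Erd\H{o}s \cite{Erdos}, is
due to Erd\H{o}s and Hall \cite{EH} (upper bound) and to Maier and
Tenenbaum \cite{MT84} (lower bound). Bounds for larger $k$ were
obtained in \cite{MT09}.

The \emph{logarithmic random set} $\cA$ contains each positive integer
$n$ independently with probability $1/n$. Write $m(B)$ for the largest
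number of distinct subsets of a finite set $B$ that share one sum, and
put
\[
\beta_k=\sup\Bigl\{c<1:\ \lim_{D\to\infty}
\Pp\bigl(m(\cA\cap(D^c,D])\geq k\bigr)=1\Bigr\}.
\]
Using $[D^c,D]$ instead gives the same supremum. It is known that
$0<\beta_k<1$; see also Corollary~\ref{cor:range}. Ford, Green and
Koukoulopoulos \cite[Theorem~6]{FGK} deduced from this definition, by a
short transference argument, that
\begin{equation}\label{eq:lower}
\alpha_k\geq\frac{\beta_k}{1-\beta_k}\qquad(k\geq2),
\end{equation}
and conjectured that equality holds. The conjecture was proved by Mao
and Song \cite{MS} and by Hou and Zhao \cite{HZ}. We prove it in the
stronger form given in \cite{MS}.

\begin{theorem}\label{thm:main}
Let $k\geq2$. The set $\cE_{a,k}$ has natural density zero whenever
$a>\beta_k/(1-\beta_k)$, and
\[
\alpha_k=\frac{\beta_k}{1-\beta_k}.
\]
\end{theorem}

Both earlier proofs rest on \cite[Theorem~7]{FGK}, a substantial
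result that places $\beta_k$ between two thresholds defined by entropy
inequalities. They show that the two thresholds agree, obtain a uniform
entropy gap by compactness, deduce a bound for translated subset sums,
and transfer that bound to the primes. For natural density zero,
\cite{MS} adds a long separate analysis of divisors dominated by very
large primes.

None of this is needed here. In particular, we neither use nor reprove
the results on entropy thresholds. From \cite{FGK} we quote only the
known direction \eqref{eq:lower}. The density-zero statement is proved
from elementary probability and the classical estimates of Mertens,
Tur\'an--Kubilius and Brun--Titchmarsh.

\subsection{Templates and the two reductions}

A \emph{label} is an element of
\[
\cC=\bigl\{(v_1-v_k,\ldots,v_k-v_k):v\in\{0,1\}^k\bigr\}.
\]
Note that $0\in\cC$, that $\cC=-\cC$, and that $\#\cC\leq2^k$. A
\emph{labelling} of a set $I\subset\R$ is a finitely supported map
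$\psi:I\to\cC$. If the elements of $I$ carry weights $x_i$, the
\emph{sum} of $\psi$ is the vector $\sum_ix_i\psi(i)$.

Finite subsets $B_1,\ldots,B_k$ of $I$ define the labelling
\begin{equation}\label{eq:dictionary}
\psi(i)=\bigl(1_{B_s}(i)-1_{B_k}(i)\bigr)_{1\leq s\leq k},
\end{equation}
and every labelling arises in this way. The sets $B_s$ have equal total
weights exactly when $\psi$ has sum $0$. Call a set of vectors
\emph{non-degenerate} if it lies in none of the hyperplanes $v_s=v_t$
with $s\neq t$. The sets $B_s$ are pairwise distinct exactly when the
values of $\psi$ form a non-degenerate set.

\begin{definition}[Frames]
A \emph{frame} is a non-degenerate list of linearly independent labels
$\omega_1,\ldots,\omega_h$; necessarily $1\leq h\leq k-1$. We write
$V_j$ for the real span of $\omega_1,\ldots,\omega_j$, with
$V_0=\{0\}$. Given a frame, a labelling $\psi$ is \emph{adapted} to
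thresholds $u_1>\cdots>u_h$ if its values lie in $V_h$ and
\[
\psi(i)\in V_{j-1}\quad\text{whenever }i>u_j\qquad(1\leq j\leq h).
\]
\end{definition}

\begin{definition}[Templates]\label{def:template}
Let $a,\eps>0$. An \emph{$(a,\eps)$-template of length $N$} consists of
a set of integers $I=\{b+1,\ldots,b+N\}$ with $b\geq aN$, integer
weights $0\leq x_i\leq\ee^i$ for $i\in I$, a frame, and thresholds
$u_1>\cdots>u_h$ in $I$, such that the adapted labellings of $I$ have
at least
\[
\exp(u_1+\cdots+u_h-\eps N)
\]
distinct sums. We call $a$ \emph{attainable} if, for every $\eps>0$,
there are $(a,\eps)$-templates of arbitrarily large length.
\end{definition}

Only the indices $i\leq u_j$ contribute to the $\omega_j$-coordinate of
the sum of an adapted labelling. These sums therefore lie in a box with
sides roughly $\ee^{u_1},\ldots,\ee^{u_h}$, and a template is a sequence
whose sums nearly fill that box. Theorem~\ref{thm:main} follows from
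two statements.

\begin{theorem}\label{thm:random}
If $a>0$ is attainable, then $\beta_k\geq a/(1+a)$.
\end{theorem}

\begin{theorem}\label{thm:arith}
If $a>0$ is not attainable, then $\cE_{a,k}$ has natural density zero.
\end{theorem}

The observation that replaces entropy is that labellings with distinct
sums for \emph{one} sequence of weights have few coincident sums for
\emph{random} weights of the same sizes. The inequality expressing this
(Lemma~\ref{lem:energy}) is preserved under tensor powers, so a single
template serves at every large scale. The sums from $\cA$ then nearly
fill a box, and we move them to zero one coordinate at a time.

Several ingredients come from earlier work. Flags and pivots, the
counting of distinct residual sums, and the sorting of pairs of
labellings by the flag of their difference are from
\cite[Sections~4--5]{FGK}. Lemma~\ref{lem:hit} is a form of the method
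of Maier and Tenenbaum \cite{MT84}, which also underlies
\cite[Section~6]{FGK}. Using the labels $0,\pm\omega_j$ on ranges of
geometrically varying length corresponds to the strict reference
systems of \cite{MS,HZ}, and a version of Lemma~\ref{lem:typical}(ii)
appears in both papers. The extra prime and the linear form in
Section~\ref{subsec:count} are adapted from the rank argument in
\cite[Section~6]{MS}.

Section~\ref{sec:prelim} contains two preparatory lemmas.
Theorems~\ref{thm:random} and~\ref{thm:arith} are proved in
Sections~\ref{sec:random} and~\ref{sec:arith}, which are independent of
each other, and are combined in Section~\ref{sec:main}. All implied
constants may depend on $k$.

\section{Counting and probabilistic preliminaries}\label{sec:prelim}

\subsection{Pivots and distinct sums}

Let $I$ be a finite set of positive integers and let $\phi:I\to\R^k$.
An index $i$ is a \emph{pivot} of $\phi$ if $\phi(i)$ is not in the
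span of the vectors $\phi(i')$ with $i'>i$. The values at the pivots
are linearly independent, and every $\phi(i)$ is a linear combination
of the values at the pivots $\geq i$. Let $w(\phi)$ be the sum of the
pivots, so that $w(0)=0$.

\begin{lemma}\label{lem:energy}
Let $I$ consist of $N$ positive integers, with integer weights
$0\leq x_i\leq\ee^i$. If $F$ is a family of labellings of $I$ with
pairwise distinct sums, then
\[
\sum_{\psi,\psi'\in F}\ee^{-w(\psi-\psi')}\ll N^{2k}\,\#F.
\]
\end{lemma}

\begin{proof}
Fix $\psi$. Sort the $\psi'\in F$ into classes according to the pivots
$i_1>\cdots>i_r$ of $\phi=\psi-\psi'$ and the vectors
$\phi(i_1),\ldots,\phi(i_r)$. As $\phi$ takes values in
$\{-2,\ldots,2\}^k$, there are $O(N^k)$ classes. For the same reason,
the coordinates of any $\phi(i)$ in the basis
$\phi(i_1),\ldots,\phi(i_r)$ belong to a finite set of rationals
depending only on $k$. The $j$th coordinate vanishes if $i>i_j$. Hence
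\[
\sum_{i\in I}x_i\phi(i)=\sum_{j=1}^r\lambda_j\phi(i_j),
\qquad\lambda_j=O(N\ee^{i_j}),
\]
where the $\lambda_j$ are rationals with bounded denominators. Distinct
$\psi'$ give distinct vectors on the left, so the class has
$O(N^k\ee^{i_1+\cdots+i_r})$ members. It therefore contributes $O(N^k)$
to $\sum_{\psi'}\ee^{-w(\psi-\psi')}$.
\end{proof}

\subsection{The Poisson representation}

Let $\cP$ be a Poisson process of rate $1$ on $(0,\infty)$, and give
the point $t$ the weight $x(t)=\lceil\ee^t\rceil$. For $n\geq2$, we
have $x(t)=n$ precisely on $(\log(n-1),\log n]$. This interval has
length between $1/n$ and $2/n$, and it meets $\cP$ with probability
exactly $1/n$. We may thus identify $\cA\setminus\{1\}$ with the set of
weights of the points of $\cP$. Summing the squares of the lengths gives
\begin{equation}\label{eq:distinct}
\Pp\bigl(\text{two points of $\cP\cap(u,\infty)$ have the same weight}\bigr)
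\ll\ee^{-u}.
\end{equation}
If $t$ is uniform on an interval of length at least $1$ with left
endpoint $u$, then $\ee^t$ has density at most $\ee^{-u}$, and so
\begin{equation}\label{eq:atom}
\Pp\bigl(x(t)=n\bigr)\leq\ee^{-u}\qquad\text{for every }n.
\end{equation}

\subsection{Signed sums in a prescribed set}

The next lemma shows that a short stretch of $\cP$ is enough to hit any
moderately dense set of integers. It rests on the inequality $\log3>1$.

\begin{lemma}\label{lem:hit}
Let $u\geq0$ and $G=(u,u+50H]$, and let $Z\subseteq[-\ee^u,\ee^u]$ be a
set of at least $\ee^{u-H}$ integers. With probability tending to $1$
as $H\to\infty$, uniformly in $u$ and $Z$, there is a map
$\sigma:\cP\cap G\to\{-1,0,1\}$, not identically zero, such that
$\sum_t\sigma(t)x(t)\in Z$.
\end{lemma}

\begin{proof}
Split $\cP\cap G$ into independent Poisson processes of rates $0.95$
(red points) and $0.05$ (blue points). Let $U$ be the set of numbers
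$|z-\sum_t\sigma(t)x(t)|$, where $z\in Z$ and $\sigma$ maps the red
points to $\{-1,0,1\}$. It suffices to find a blue point in
\[
W=\{t\in G:x(t)\in U\},
\]
since we may then give that point the appropriate sign $\pm1$. Fix
$\delta>0$, and let $H$ be large in terms of $\delta$.

\begin{claim}\label{clm:scale}
There is $\rho=\rho(\delta)\in(0,1)$ with the following property. Let
$v\in[25H,49H]$ be an integer and put $Y=\ee^{u+v}$. Then, with
probability at least $1-2\delta$,
\begin{equation}\label{eq:good}
\#\bigl(U\cap[\rho Y,Y/\rho]\bigr)\geq\rho Y.
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
For $0\leq j\leq v$, let $n_j$ count the red points in $(u+v-j,u+v]$.
These numbers are partial sums of independent Poisson variables of mean
$0.95$, and $0.95\log3>1.04$. By the strong law of large numbers, there
is $B=B(\delta)$ such that, with probability at least $1-\delta$,
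\[
n_j\leq Bj\quad\text{and}\quad3^{-n_j}\leq B\ee^{-1.04j}
\qquad(0\leq j\leq v).
\]
Condition on counts satisfying these bounds. The red points in
$(u,u+v]$ are then independent, each uniform in its own unit interval.
Choose $z\in Z$ and signs $\sigma(t)\in\{-1,0,1\}$ for these points
uniformly and independently, and put $\xi=z-\sum_t\sigma(t)x(t)$. We
always have
\[
|\xi|\leq\ee^u+\sum_{0\leq j<v}2n_{j+1}Y\ee^{-j}\ll_\delta Y.
\]

Let $\xi'$ be formed from the same points with an independent choice
$(z',\sigma')$. If $\sigma=\sigma'$, then $\xi=\xi'$ forces $z=z'$.
Otherwise let $(u+v-j-1,u+v-j]$ be the highest unit interval on which
the signs differ. A given $j$ occurs with probability at most
$3^{-n_j}$, and the equation $\xi=\xi'$ then determines the weight of
one point of that interval in terms of all the other variables. By
\eqref{eq:atom} and $0.04v\geq H$,
\[
\Pp(\xi=\xi')\leq\frac{3^{-n_v}}{\#Z}
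+\sum_{0\leq j<v}3^{-n_j}\frac{\ee^{j+1}}Y\ll_\delta\frac1Y.
\]
By Markov's inequality, with probability at least $1-\delta$ the
positions of the points are such that the conditional probability of
$\xi=\xi'$ is $O_\delta(1/Y)$. For such positions, Cauchy--Schwarz
shows that $\xi$ takes $\gg_\delta Y$ values, all of size
$O_\delta(Y)$. Discarding those with $|\xi|<\rho Y$ gives
\eqref{eq:good} if $\rho$ is small enough.
\end{proof}

If \eqref{eq:good} holds, then $W$ has measure at least
$\rho Y\cdot\rho/Y=\rho^2$ in the window $|t-u-v|\leq\log(2/\rho)$,
which is contained in $G$. Choose $\gg_\delta H$ integers
$v\in[25H,49H]$ with disjoint windows. By Markov's inequality, with
probability at least $1-4\delta$, at least half of them satisfy
\eqref{eq:good}. In that case $W$ has measure $\gg_\delta H$. Since $W$
depends only on the red points, the probability that it contains no
blue point is at most $4\delta+\ee^{-cH}$ for some $c=c(\delta)>0$. As
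$\delta$ was arbitrary, the lemma follows.
\end{proof}

For completeness we deduce the known range of $\beta_k$.

\begin{corollary}\label{cor:range}
We have $0<\beta_k<1$.
\end{corollary}

\begin{proof}
Take $Z=\{0\}$ and $H=u\to\infty$. With probability $1-o(1)$, the
interval $(u,51u]$ contains two distinct sets of points of equal total
weight. Making one of the two choices in each of $k$ consecutive such
intervals, and using \eqref{eq:distinct}, gives $\beta_k\geq51^{-k}$.
Conversely, if $m(\cA\cap(D^c,D])\geq2$ with $0<c<1$, then some element
of this set is a signed sum of smaller ones. The probability of this is
at most $D^{-c}\prod_{D^c<n\leq D}(1+2/n)\ll D^{2-3c}$, so
$\beta_k\leq2/3$.
\end{proof}

\section{Tensor powers and equal subset sums}\label{sec:random}

Let $a$ be attainable and let $\eps>0$. Fix an $(a,\eps)$-template, in
the notation of Definition~\ref{def:template}, and let $F$ contain one
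adapted labelling for each sum that occurs. By Lemma~\ref{lem:energy},
we may take the length $N\geq1/\eps$ so large that
\begin{equation}\label{eq:energy}
E:=\sum_{\psi,\psi'\in F}\ee^{-w(\psi-\psi')}\leq\ee^{\eps N}\#F.
\end{equation}
The template stays fixed throughout this section. We let a real
parameter $T$ tend to infinity and put $Q=\ee^T$. An event holds
\emph{with high probability} if its probability tends to $1$ as
$T\to\infty$.

The intervals $(iT,(i+1)T]$, for integers $i>b$, are called
\emph{blocks}. Put $\Lambda=\Z\omega_1+\cdots+\Z\omega_h$. For
$0\leq j\leq h$ and an integer $r\geq1$, let $S_j(r)$ be the set of
sums $\sum_tx(t)\psi(t)$ of those labellings $\psi$ of
$\cP\cap((b+1)T,\infty)$ that satisfy the following conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\psi$ is adapted to the thresholds $(u_1+r)T,\ldots,(u_h+r)T$.
\item The sum of $\psi$ over each block lies in $\Lambda$.
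\item The total sum lies in $V_j$, and for each $l$ with $j<l\leq h$,
the labelling $\psi$ takes at least one of the values $\pm\omega_l$.
\end{enumerate}
Call the pair $(j,r)$ \emph{full} if, with high probability,
\[
\#S_j(r)\geq Q^{u_1+\cdots+u_j-r}.
\]
We find a full pair with $j=h$ and then descend to $j=0$.

\subsection{Copying the template}

Each block holds about $T$ points, so there is room for about $T$
copies of the template.

\begin{lemma}\label{lem:base}
The pair $(h,\lceil3\eps N\rceil)$ is full.
\end{lemma}

\begin{proof}
For $i\in I$, generate $\cP\cap(iT,(i+1)T]$ as an initial segment, of
independent Poisson length with mean $T$, of a sequence
$t_{i,1},t_{i,2},\ldots$ of independent uniform points of the block.
With high probability, all $N$ segments have length at least
$M=\lfloor T-T^{2/3}\rfloor$.

For $\Psi=(\psi_1,\ldots,\psi_M)\in F^M$, give $t_{i,\nu}$ the label
$\psi_\nu(i)$ for $i\in I$ and $\nu\leq M$, and give all other points
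the label $0$. This labelling satisfies (a) for every $r\geq1$. Denote
its sum by $s(\Psi)$.

Take $\Psi,\Psi'\in F^M$ and $\nu\leq M$. Condition on all points
except the $t_{i,\nu}$ for which $i$ is a pivot of
$\psi_\nu-\psi'_\nu$. By linear independence, the equation
$s(\Psi)=s(\Psi')$ determines the weights of these remaining points.
Using \eqref{eq:atom} and then $M\leq T$, we get
\[
\Pp\bigl(s(\Psi)=s(\Psi')\bigr)
\leq\min_{\nu\leq M}\ee^{-Tw(\psi_\nu-\psi'_\nu)}
\leq\prod_{\nu=1}^M\ee^{-w(\psi_\nu-\psi'_\nu)}.
\]
The expected number of ordered pairs with $s(\Psi)=s(\Psi')$ is
therefore at most $E^M$, and with high probability there are at most
$TE^M$ of them. By Cauchy--Schwarz and \eqref{eq:energy}, the number of
distinct values of $s(\Psi)$ is then at least
\[
\frac{(\#F)^{2M}}{TE^M}\geq\frac{(\ee^{-\eps N}\#F)^M}{T}
\geq Q^{u_1+\cdots+u_h-2\eps N-o(1)}.
\]

It remains to arrange (b). The group $(V_h\cap\Z^k)/\Lambda$ is finite,
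of order $g$ say. Any $g$ elements of it contain a nonempty subsequence
with sum zero, by the pigeonhole principle applied to partial sums. In
each block, set aside such subsequences of the terms $x(t)\psi(t)$
until fewer than $g$ terms remain, and change the labels of the
remaining points to $0$. Now (a), (b) and (c) hold with $j=h$. The
total sum has changed by one of at most $(2^kNM)^{gN}=Q^{o(1)}$
vectors, so the number of distinct sums has dropped by at most this
factor.
\end{proof}

\subsection{Removing one coordinate}

Points just above the $j$th threshold do not affect the
$\omega_j$-coordinate. We free a short stretch of them and use it to
cancel that coordinate.

\begin{lemma}\label{lem:step}
If $1\leq j\leq h$ and $(j,r)$ is full, then $(j-1,101k^2r)$ is full.
\end{lemma}

\begin{proof}
Put $S=S_j(r)$, $P=Q^{u_1+\cdots+u_{j-1}}$ and $r'=101k^2r$. By (b) and
(c), the elements of $S$ have the form
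$z_1\omega_1+\cdots+z_j\omega_j$ with $z_l\in\Z$. Write $S[z]$ for the
slice on which $z_j=z$, and use the same notation for subsets of $S$.

\begin{claim}\label{clm:slices}
With high probability, at least $Q^{u_j-2jr}$ integers $z$ satisfy
$|z|\leq Q^{u_j+2r}$ and $\#S[z]\geq PQ^{-4r}$.
\end{claim}

\begin{proof}[Proof of the claim}
With high probability, $\#S\geq PQ^{u_j-r}$ and $\cP$ has at most $T^2$
points up to $(u_1+r)T$. By (a), we then have
$z_l=O(T^2Q^{u_l+r})$ throughout $S$. For large $T$, both $|z_l|$ and
the number of its possible values are thus at most $Q^{u_l+2r}$. The
slices with fewer than $PQ^{-4r}$ elements together contain at most
$PQ^{u_j-2r}\leq\frac12\#S$ elements. Every slice has at most
$PQ^{2(j-1)r}$ elements, so there are at least
$\frac12Q^{u_j-(2j-1)r}\geq Q^{u_j-2jr}$ other slices.
\end{proof}

Set
\[
u=(u_j+2r)T,\qquad H=2krT,\qquad G=(u,u+50H].
\]
Let $S'\subseteq S$ be the set of sums of those labellings that satisfy
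(a)--(c) for $(j,r)$ and vanish on $G$, and let
\[
Z=\bigl\{z\in\Z:|z|\leq\ee^u,\ \#S'[z]\geq PQ^{-r'}\bigr\}.
\]
Both $S'$ and $Z$ depend only on $\cP\setminus G$.

Take any labelling satisfying (a)--(c) for $(j,r)$. Its labels on $G$
lie in $V_{j-1}$, and $G$ is a union of blocks. Replacing these labels
by $0$ therefore preserves (a)--(c) and does not change $z_j$. Since
$G$ has length $100krT$, with high probability it contains at most
$100krT/\log2$ points, which have at most $Q^{100k^2r}$ labellings. In
that case
\[
\#S'[z]\geq Q^{-100k^2r}\,\#S[z]\qquad\text{for every }z.
\]
As $4r+100k^2r\leq r'$ and $j\leq k-1$, Claim~\ref{clm:slices} shows
that $\#Z\geq Q^{u_j-2jr}\geq\ee^{u-H}$ with high probability.

Condition on $\cP\setminus G$ and apply Lemma~\ref{lem:hit}. With high
probability, we obtain a nonzero map
$\sigma:\cP\cap G\to\{-1,0,1\}$ for which $z=\sum_t\sigma(t)x(t)$ lies
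in $Z$. For each $s\in S'[z]$, take a labelling that witnesses
$s\in S'$, and give every $t\in\cP\cap G$ the label
$-\sigma(t)\omega_j$.

The new labelling satisfies (a)--(c) for $(j-1,r')$. Condition (a)
holds because the new labels lie in $V_j$ and $G$ lies below
$(u_j+r')T$. Condition (b) holds because the new block sums are integer
multiples of $\omega_j$. Condition (c) holds because the new sum is
$s-z\omega_j\in V_{j-1}$, one of $\pm\omega_j$ now occurs, and no
nonzero label was altered. Distinct $s$ give distinct new sums, so
$\#S_{j-1}(r')\geq\#S'[z]\geq PQ^{-r'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemmas~\ref{lem:base} and~\ref{lem:step}, the pair $(0,r)$ is full
for $r=(101k^2)^h\lceil3\eps N\rceil$. In particular, $S_0(r)$ is
nonempty with high probability. There is then a labelling with sum $0$,
supported on $((b+1)T,(u_1+r)T]$, that takes each of the values
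$\omega_1,\ldots,\omega_h$ up to sign. Its values form a non-degenerate
set. By \eqref{eq:dictionary} and \eqref{eq:distinct}, with high
probability
\[
m\bigl(\cA\cap(Q^b,Q^{b+N+r+1}]\bigr)\geq k.
\]
The number $D=Q^{b+N+r+1}$ runs through all large reals as $T$ does.
Since $b\geq aN$ and $r+1\leq C_k\eps N$, with $C_k$ depending only on
$k$, we conclude that
\[
\beta_k\geq\frac b{b+N+r+1}\geq\frac a{a+1+C_k\eps}.
\]
Now let $\eps\to0$.
\end{proof}

\section{Arithmetic reduction to templates}\label{sec:arith}

Fix $a>0$. In this section implied constants depend only on $a$ and
$k$. Let $X$ be large and put
\[
L=\log\log X,\qquad K=(\log X)^a=\ee^{aL}.
\]
A prime is \emph{small} if it is at most $K^2$, and \emph{large}
otherwise.

\subsection{Standard estimates and typical integers}

Let $\Omega(n,z)$ count the prime factors $p\leq z$ of $n$ with
multiplicity. We use the estimates of Mertens, Tur\'an--Kubilius and
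Brun--Titchmarsh (see \cite{MV,Ten}) in the following forms:
\begin{align}
\prod_{p\leq y}(1-1/p)^{-1}&\ll\log y&&(y\geq2),\label{eq:mertens}\\
\sum_{n\leq X}\bigl(\Omega(n,z)-\log\log z\bigr)^2&\ll XL
&&(3\leq z\leq X),\label{eq:TK}\\
\#\{p:x\leq p\leq x+y\}&\ll y/\log y&&(x,y\geq2).\label{eq:BT}
\end{align}
If $Y\geq4$ and $J$ is an interval of length $\lambda\geq Y^{-1/2}$,
then
\begin{equation}\label{eq:window}
\sum_{p\geq Y,\ \log p\in J}\frac1p\ll\frac\lambda{\log Y}.
\end{equation}
Indeed, these primes are covered by $O(\lambda\sqrt Y)$ intervals
$[x,x+2x/\sqrt Y]$ with $x\geq Y$, and by \eqref{eq:BT} each interval
contributes $O(1/(\sqrt Y\log Y))$.

\begin{lemma}\label{lem:typical}
Fix $\delta>0$. Apart from $o(X)$ exceptions, every $n\leq X$ has the
following two properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The number $N$ of prime factors of $n$, counted with
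multiplicity, satisfies $|N-L|\leq\delta L$. For every $\nu\leq N$, the
$\nu$th smallest of them, $p$, satisfies $|\log\log p-\nu|\leq\delta L$.
\item There are no divisors $d<d'\leq(1+2/K)d$ of $n$ whose ratio
involves only small primes.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $R>3/\delta$ and put $z_j=\exp(\ee^{jL/R})$ for
$1\leq j\leq R$, so that $z_R=X$. By \eqref{eq:TK}, all but $o(X)$
integers $n\leq X$ satisfy $|\Omega(n,z_j)-jL/R|<L/R$ for every $j$.
Since $\Omega(n,z)$ is nondecreasing in $z$, this gives (i).

If (ii) fails, write $d'/d=v/u$ in lowest terms. Then $uv\mid n$, the
integer $u$ has only small prime factors, and $u<v\leq u+2u/K$. For
each $u$, the sum of $1/v$ over these $v$ is at most $2/K$. By
\eqref{eq:mertens}, the number of such $n$ is at most
$(2X/K)\sum_u1/u\ll X(\log K)/K=o(X)$.
\end{proof}

\subsection{The reciprocal sum over integers with close divisors}
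\label{subsec:count}

We remove from $n$ its pivot primes and one further prime. The
closeness of the divisors confines the former to short intervals, and
the condition $X/2<n\leq X$ confines the latter.

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Since $a$ is not attainable, there is $\eps>0$ such that the lengths of
all $(a,\eps)$-templates are bounded. Fix $\delta\in(0,1/2)$, small in
terms of $a$, $k$ and $\eps$. Let $\mathscr S$ be the set of
$n\in\cE_{a,k}\cap(X/2,X]$ that have both properties in
Lemma~\ref{lem:typical}. We shall show that
$\sum_{n\in\mathscr S}1/n=o(1)$.

Put $b=\lceil aL+(1+a)\delta L\rceil$. For $n\in\mathscr S$, write
\[
n=\prod_{i\in I}p_i,\qquad I=\{b+1,\ldots,b+N\},\qquad
x_i=\lfloor K\log p_i\rfloor,
\]
with the primes in nondecreasing order. By property (i), we have
$L/2\leq N\leq2L$ and $b\geq aN$, at most $2\delta L$ of the $p_i$ are
small, and
\begin{equation}\label{eq:size}
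\ee^{i-O(\delta L)}\leq K\log p_i\leq\ee^i\qquad(i\in I).
\end{equation}
Choose divisors $d_1<\cdots<d_k\leq(1+2/K)d_1$ of $n$, write
$d_s=\prod_{i\in B_s}p_i$, and let $\psi$ be the labelling
\eqref{eq:dictionary}. Then
\begin{equation}\label{eq:relation}
\sum_{i\in I}\psi(i)\log p_i
=\bigl(\log(d_s/d_k)\bigr)_{1\leq s\leq k}=O(1/K).
\end{equation}

Restrict $\psi$ to the indices of the large primes, let
$u_1>\cdots>u_h$ be the pivots of this restriction, and put
$\omega_j=\psi(u_j)$. By property (ii), any two of the sets $B_s$
differ at the index of some large prime. Hence
$\omega_1,\ldots,\omega_h$ is a frame, and the restriction is adapted
to $u_1,\ldots,u_h$.

For each of the finitely many frames, fix a linear form $f$ on $\R^k$
with $f(\omega_1)=\cdots=f(\omega_h)=1$. By \eqref{eq:relation},
\[
\sum_{i\in I}\bigl(1-f(\psi(i))\bigr)\log p_i=\log n+O(1/K)
\geq\tfrac12\log X.
\]
Choose an index $u_0$ whose term is at least $(\log X)/(4L)$, and put
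$\omega_0=\psi(u_0)$. As $f(\omega_0)$ has only finitely many possible
values,
\begin{equation}\label{eq:extra}
1-f(\omega_0)\asymp1,\qquad\log p_{u_0}\gg\frac{\log X}L.
\end{equation}
In particular, $u_0$ is none of $u_1,\ldots,u_h$.

Call $(N,h,u_0,\ldots,u_h,\omega_0,\ldots,\omega_h)$ the \emph{type} of
$n$. There are $O(L^{k+1})$ types. Put $q_j=p_{u_j}$ for
$0\leq j\leq h$, and define the \emph{cofactor} and the \emph{residual}
of $n$ by
\[
n'=\frac n{q_0\cdots q_h},\qquad
R=\sum_{i\in I\setminus\{u_0,\ldots,u_h\}}x_i\psi(i).
\]

\begin{claim}\label{clm:residuals}
For a given type and cofactor, the number of residuals that occur is at
most $\exp\bigl(u_1+\cdots+u_h-\eps L/2+O(\delta L)\bigr)$.
\end{claim}

\begin{proof}[Proof of the claim]
The type and the cofactor determine $p_i$, and hence $x_i$, for every
$i\notin\{u_0,\ldots,u_h\}$. All the residuals in question may
therefore be computed with the weights of one fixed $n\in\mathscr S$
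having this type and cofactor. The small primes contribute one of at
most $2^{2k\delta L}$ vectors to $R$. The large primes contribute the
sum of an adapted labelling of $I$, obtained by extending their labels
by $0$. There are fewer than $\exp(u_1+\cdots+u_h-\eps N)$ such sums.
Otherwise, by \eqref{eq:size} and $b\geq aN$, we would have an
$(a,\eps)$-template of length $N\geq L/2$, which is impossible for
large $X$.
\end{proof}

\begin{claim}\label{clm:primes}
For a given type, cofactor and residual, the tuples $(q_0,\ldots,q_h)$
that occur satisfy
\[
\sum\frac1{q_0\cdots q_h}
\leq\frac{\exp\bigl(-u_1-\cdots-u_h+O(\delta L)\bigr)}{\log X}.
\]
\end{claim}

\begin{proof}[Proof of the claim]
From \eqref{eq:relation} and $X/2<n\leq X$ we obtain
\begin{equation}\label{eq:system}
\sum_{j=0}^h\omega_j\log q_j=-\frac RK+O\Bigl(\frac LK\Bigr),
\qquad
\sum_{j=0}^h\log q_j=\log\frac X{n'}+O(1).
\end{equation}
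Apply $f$ to the first relation and subtract the result from the
second. This gives
\[
\bigl(1-f(\omega_0)\bigr)\log q_0=\log\frac X{n'}+\frac{f(R)}K+O(1).
\]
By \eqref{eq:extra}, $\log q_0$ lies in a fixed interval of length
$O(1)$, and \eqref{eq:window} yields $\sum1/q_0\ll L/\log X$.

Now fix $q_0$. Since $\omega_1,\ldots,\omega_h$ are linearly
independent, the first relation in \eqref{eq:system} places each
$\log q_j$ with $j\geq1$ in a fixed interval of length $O(L/K)$. We also
have $q_j>K^2$ and, by \eqref{eq:size},
$\log q_j\geq\ee^{u_j-O(\delta L)}/K$. Apply \eqref{eq:window} with $Y$
the larger of these two lower bounds for $q_j$. It gives
$\sum1/q_j\ll L\,\ee^{-u_j+O(\delta L)}$. Multiplying the estimates and
absorbing the powers of $L$ into $\ee^{O(\delta L)}$ proves the claim.
\end{proof}

We sum over types, cofactors and residuals. Since
$\sum_{n'\leq X}1/n'\ll\log X$, Claims~\ref{clm:residuals}
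and~\ref{clm:primes} give
\[
\frac{\#\mathscr S}X\leq\sum_{n\in\mathscr S}\frac1n
\ll L^{k+1}\exp\bigl(-\eps L/2+O(\delta L)\bigr)=o(1),
\]
provided that $\delta$ is small enough. Together with
Lemma~\ref{lem:typical}, this shows that
$\#(\cE_{a,k}\cap(X/2,X])=o(X)$. Summing over dyadic intervals, we find
that $\cE_{a,k}$ has natural density zero.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a>\beta_k/(1-\beta_k)$. By Corollary~\ref{cor:range}, we have
$a>0$ and $a/(1+a)>\beta_k$. Theorem~\ref{thm:random} shows that $a$ is
not attainable, so $\cE_{a,k}$ has natural density zero by
Theorem~\ref{thm:arith}. It follows that
$\alpha_k\leq\beta_k/(1-\beta_k)$, and \eqref{eq:lower} supplies the
opposite inequality.
\end{proof}

\end{document}
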